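\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\CO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\Db}{\mathrm D^b}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
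\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\gH}{H}

\begin{document}

\title{Braid orbits of exceptional collections on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d\geq 3$ we construct a smooth projective toric variety whose full exceptional collections form infinitely many orbits under mutations and shifts. Thus the transitivity conjecture of Bondal and Polishchuk fails for toric varieties. We also give a Fano fivefold on which transitivity fails even if all autoequivalences are allowed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mutating Collections}
\label{sub:intro}
Let $X$ be a smooth projective variety over $\C$. The braid group on $n$ strands acts by mutations on the full exceptional collections $(E_1,\dots,E_n)$ of the derived category $\Db(X)$, and $\Z^n$ acts by shifts. Bondal and Polishchuk \cite{BP} conjectured that the combined action is transitive, in fact for every triangulated category with such a collection. This holds for del Pezzo surfaces \cite{KO} and for the Hirzebruch surface $\mathbb F_2$ \cite{IOU}.

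Chang, Haiden and Schroll \cite{CHS} disproved the general conjecture using Fukaya categories of surfaces. We also recall a recent announcement by A.~Nordskova of a counterexample on a weak Fano threefold, based on an automorphism that fixes a collection but moves a spherical object. We quote it from memory and could not check its details. We claim neither that idea nor the mere existence of a counterexample among varieties.

Our subject is the toric case. Every smooth projective toric variety has a full exceptional collection \cite{Kaw}, so one may ask whether this collection is unique up to mutations and shifts. An argument by symmetry is not available here. An automorphism acting trivially on $K_0$ acts trivially on the Picard group. It therefore lies in the identity component of the automorphism group \cite{Cox} and fixes all exceptional objects.

Nevertheless, the answer is negative. Theorem~\ref{thm:toric} gives, in each dimension $d\geq3$, a smooth projective toric variety with infinitely many orbits, represented by collections having the same classes in $K_0$. These collections differ by autoequivalences. In Theorem~\ref{thm:fano} we show that, for varieties in general, admitting autoequivalences does not repair the conjecture, even if the variety is Fano. We do not decide the cases of toric surfaces and of toric Fano varieties.

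\subsection{A Parabola and a Line}
\label{sub:example}
The mechanism is already visible in $\A^2\times\PP^1$. For $s\in\C$ consider the two disjoint curves
\begin{equation}
\label{eq:curves}
\{x=sy^2\}\times\{0\}
\qquad\text{and}\qquad
\{y=s(x+1)\}\times\{\infty\}.
\end{equation}
The vertical line over $(x,y)$ meets both of them if and only if $x=sy^2$ and
\begin{equation}
\label{eq:quadratic}
s^2y^2-y+s=0.
\end{equation}
After blowing up the two curves, each simple root of (\ref{eq:quadratic}) yields a rational curve with normal bundle $\CO(-1)^2$, and hence spherical twists.

For $s=0$ everything is toric, and there is just one such curve. For general $s$ there are two, and they are interchanged when $s$ travels around a zero of the discriminant $1-4s^3$. So an object twisted along the toric curve tends to deform to a \emph{two-valued} function of $s$. On the other hand, the blow-up formula provides a collection that is a \emph{single-valued} function of $s$, and mutations preserve this property.

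We make this precise in section~\ref{sec:families}. In section~\ref{sec:toric} we compactify $\A^2\times\PP^1$ so that both curves stay smooth for all $s$. Section~\ref{sec:fano} treats the Fano example.

\section{Derived Categories}
\label{sec:derived}
We fix notation and state the known results that we use. General references are \cite{Huy} and, for toric varieties, \cite{CLS}. All varieties are irreducible and defined over $\C$, and all functors are derived. We write
$\hom(F,G)\coloneqq\sum_i\dim\Hom(F,G[i])$.

\subsection{Exceptional Collections}
\label{sub:collections}
A sequence $\bE=(E_1,\dots,E_n)$ in $\Db(X)$ is an \emph{exceptional collection} if $\RHom(E_i,E_i)=\C$ for all $i$ and $\RHom(E_j,E_i)=0$ for $j>i$. It is \emph{full} if it generates $\Db(X)$. For arbitrary objects $F,G$ put
\begin{equation}
\label{eq:LR}
\begin{aligned}
L_FG&\coloneqq\Cone\big(\RHom(F,G)\otimes F\to G\big),\\
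R_FG&\coloneqq\Cone\big(G\to\RHom(G,F)^\vee\otimes F\big)[-1].
\end{aligned}
\end{equation}
A \emph{mutation} replaces two neighbours $(E,F)$ in a collection by $(L_EF,E)$ or by $(F,R_FE)$. It takes full exceptional collections to full exceptional collections \cite{Bon}. We write $\bE\sim\bE'$ if $\bE'$ is, up to isomorphism of its members, the result of finitely many mutations of $\bE$ and shifts of single members. The classes of this relation are the \emph{orbits}. Exact autoequivalences commute with mutations and shifts.

We need the following facts about a smooth projective variety $Y$.
\begin{enumerate}
\item[(a)] If $Y$ is toric, then it has a full exceptional collection \cite{Kaw}.
\item[(b)] Let $p\colon P\to Y$ be the projectivization of a vector bundle of rank $m+1$, and let $\bE$ be a full exceptional collection on $Y$. Then
$(p^*\bE,\,p^*\bE\otimes\CO_P(1),\dots,p^*\bE\otimes\CO_P(m))$
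is a full exceptional collection on $P$ \cite{Orl}.
\item[(c)] Let $f\colon\widetilde Y\to Y$ be the blow-up of a smooth closed subvariety $Z$ of codimension two, with exceptional divisor $j\colon D\hookrightarrow\widetilde Y$ and projection $p\colon D\to Z$. The functor
\begin{equation}
\label{eq:iota}
\iota\colon\Db(Z)\to\Db(\widetilde Y),\qquad F\mapsto j_*\big(p^*F\otimes\CO_D(D)\big)
\end{equation}
is fully faithful. If $\bE$ and $\mathbf F$ are full exceptional collections on $Z$ and $Y$, then $(\iota\bE,f^*\mathbf F)$ is one on $\widetilde Y$ \cite{Orl}.
\item[(d)] If $Y$ is Fano, then every exact $\C$-linear autoequivalence of $\Db(Y)$ has the form $F\mapsto g^*F\otimes L[m]$, with an automorphism $g$, a line bundle $L$ and $m\in\Z$ \cite{BO}.
\end{enumerate}

\subsection{Twists along Rational Curves}
\label{sub:twists}
Let $X$ be a smooth projective threefold. A \emph{$(-1,-1)$-curve} is a curve $C\cong\PP^1$ in $X$ with normal bundle $N\cong\CO(-1)^2$. The sheaves
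\[
S_0\coloneqq\CO_C\qquad\text{and}\qquad S_1\coloneqq\CO_C(1)
\]
are spherical. By \cite{ST} there are Fourier--Mukai autoequivalences $T_0,T_1$ of $\Db(X)$ with
\begin{equation}
\label{eq:twist}
T_iG\cong L_{S_i}G,\qquad T_i^{-1}G\cong R_{S_i}G,\qquad T_iS_i\cong S_i[-2].
\end{equation}
We work with their commutator
\begin{equation}
\Phi_C\coloneqq T_1^{-1}\circ T_0^{-1}\circ T_1\circ T_0 .
\end{equation}

The spectral sequence
$\gH^p\big(C,\bigwedge^qN\otimes\CO(1)\big)\Rightarrow\Ext^{p+q}(S_0,S_1)$
has just two non-zero terms. They sit at $(p,q)=(0,0)$ and $(0,1)$, and both are two-dimensional. Together with Serre duality this gives
\begin{equation}
\label{eq:four}
\hom(S_0,S_1)=\hom(S_1,S_0)=4,\qquad \chi(S_i,S_j)=0\quad(i,j\in\{0,1\}).
\end{equation}

\begin{lemma}
\label{lem:Ktrivial}
The autoequivalence $\Phi_C$ acts trivially on $K_0(X)$.
\end{lemma}

\begin{proof}
The twist $T_i$ acts by $\xi\mapsto\xi-\chi(S_i,\xi)[S_i]$. These two maps commute by (\ref{eq:four}).
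\end{proof}

The next proof is the ping-pong argument for spherical twists, compare \cite{Kea}.

\begin{lemma}
\label{lem:twoCurves}
Let $C,C'\subset X$ be disjoint $(-1,-1)$-curves, let $\bE$ be a full exceptional collection on $X$, and let $k\geq1$. Then there are a member $E$ of $\bE$ and a sign $\varepsilon\in\{\pm1\}$ such that
$\Phi_C^{\varepsilon k}E\not\cong\Phi_{C'}^{\varepsilon k}E$.
\end{lemma}

\begin{proof}
Let $S_i$ and $T_i$ refer to $C$, and put $a_i(G)\coloneqq\hom(S_i,G)$. By (\ref{eq:twist}), the functors $T_0^{\pm1}$ preserve $a_0$. Applying $\RHom(S_1,-)$ to the triangle defining $T_0G$ gives
$4a_0(G)\leq a_1(G)+a_1(T_0G)$.
We use this for both $G$ and $T_0^{-1}G$, and then exchange the indices. The result is
\begin{equation}
\label{eq:pingpong}
a_1(T_0^{\pm1}G)\geq4a_0(G)-a_1(G),\qquad
a_0(T_1^{\pm1}G)\geq4a_1(G)-a_0(G).
\end{equation}

Put $a\coloneqq\max(a_0,a_1)$. If $a_0(G)\geq a_1(G)$, then $G'=T_0^{\pm1}G$ satisfies $a_1(G')\geq a_0(G')$ and $a(G')\geq3a(G)$. The same holds with $0$ and $1$ exchanged, so this step can be repeated along a word in which $T_0^{\pm1}$ and $T_1^{\pm1}$ alternate.

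Since $\bE$ is full and $S_0\neq0$, some member $E$ has $a(E)>0$. Both $\Phi_C^k$ and $\Phi_C^{-k}$ are alternating words of length $4k$. In the former $T_0$ is applied first, in the latter $T_1$. Choose $\varepsilon=1$ if $a_0(E)\geq a_1(E)$, and $\varepsilon=-1$ otherwise. Then
\[
a\big(\Phi_C^{\varepsilon k}E\big)\geq3^{4k}a(E)>a(E).
\]
As $C\cap C'=\emptyset$, the twists along $C'$ fix $S_0$ and $S_1$. Hence $a\big(\Phi_{C'}^{\varepsilon k}E\big)=a(E)$.
\end{proof}

\section{From Families of Varieties to Orbits of Collections}
\label{sec:families}
By a \emph{family} we mean a smooth projective morphism $\pi\colon\CY\to B$ of smooth varieties with connected fibres $Y_b$. Points are always closed points. Every $\CF\in\Db(\CY)$ is perfect, and we denote its restriction to $Y_b$ by $\CF_b$.

\subsection{Mutations in Families}
\label{sub:relative}
For $\CF,\CG\in\Db(\CY)$, the complex
$\RHom_\pi(\CF,\CG)\coloneqq\pi_*(\CF^\vee\otimes\CG)$
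on $B$ is perfect. Since $\pi$ is flat, its formation commutes with base change, so its fibre at $b$ is $\RHom(\CF_b,\CG_b)$. We define $L_\CF\CG$ and $R_\CF\CG$ by the formulas (\ref{eq:LR}), with $\pi^*\RHom_\pi$ in place of $\RHom$. The evaluation and coevaluation maps commute with base change as well, whence
\begin{equation}
\label{eq:baseChange}
(L_\CF\CG)_b\cong L_{\CF_b}\CG_b,\qquad (R_\CF\CG)_b\cong R_{\CF_b}\CG_b .
\end{equation}

\begin{definition}
A \emph{relative collection} on $\CY$ is a sequence $(\CG_1,\dots,\CG_n)$ in $\Db(\CY)$ whose restriction $\bG_b$ to each fibre $Y_b$ is a full exceptional collection.
\end{definition}

\begin{lemma}
\label{lem:extend}
Let $\bG_b$ be the restriction of a relative collection. Then every collection in the orbit of $\bG_b$ is the restriction of a relative collection.
\end{lemma}

\begin{proof}
By (\ref{eq:baseChange}), each mutation can be carried out on $\CY$. The same is true for shifts.
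\end{proof}

We also need the standard rigidity of exceptional objects, in the following form.

\begin{lemma}
\label{lem:rigid}
Let $\CF,\CG\in\Db(\CY)$. If $\CF_{b_0}\cong\CG_{b_0}$ is an exceptional object, then $\CF_b\cong\CG_b$ for all $b$ in a Zariski neighbourhood of $b_0$.
\end{lemma}

\begin{proof}
The fibre of $\RHom_\pi(\CF,\CG)$ at $b_0$ is $\C$, placed in degree zero. So this complex is isomorphic to $\CO_U$ on some affine neighbourhood $U$ of $b_0$. A generator is a morphism $\varphi\colon\CF\to\CG$ on $\pi^{-1}(U)$. Its restriction to $Y_{b_0}$ is non-zero, hence an isomorphism. By Nakayama's lemma the support of $\Cone(\varphi)$ misses $Y_{b_0}$. Since $\pi$ is proper, it misses all fibres over a neighbourhood of $b_0$.
\end{proof}

\subsection{Single-Valued Objects}
\label{sub:single}
Let $B'$ be another smooth variety, and let $q\colon B'\to B$ be dominant and generically finite. Put $\CY'\coloneqq\CY\times_BB'$. Its fibre over $c\in B'$ is $Y_{q(c)}$.

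\begin{definition}
An object $\CH\in\Db(\CY')$ is \emph{single-valued} if there is a dense open subset $U\subseteq B$ such that $\CH_c\cong\CH_{c'}$ whenever $q(c)=q(c')\in U$.
\end{definition}

\begin{proposition}
\label{prop:single}
Suppose that $\CY$ carries a relative collection with restrictions $\bG_b$. Let $\CH\in\Db(\CY')$ and $c_0\in B'$. If $\CH_{c_0}$ is a member of some collection in the orbit of $\bG_{q(c_0)}$, then $\CH$ is single-valued.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extend} there is an $\CF\in\Db(\CY)$ with $\CF_{q(c_0)}\cong\CH_{c_0}$. We apply Lemma~\ref{lem:rigid} to $\CH$ and the pullback of $\CF$ to $\CY'$. It yields a non-empty open set $U'\subseteq B'$ such that $\CH_c\cong\CF_{q(c)}$ for all $c\in U'$. As $B'$ is irreducible, $\dim(B'\setminus U')<\dim B'=\dim B$. Take for $U$ the complement of the closure of $q(B'\setminus U')$.
\end{proof}

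\subsection{Multivalued Curves}
\label{sub:multi}
Now let $\CX\to B$ be a family of threefolds with a relative collection $(\CE_1,\dots,\CE_n)$.

\begin{definition}
\label{def:multi}
A \emph{multivalued curve} in $\CX$ consists of a morphism $q\colon B'\to B$ as in subsection~(\ref{sub:single}), of degree at least two, and a closed embedding $B'\times\PP^1\hookrightarrow\CX'$ over $B'$ with the following properties:
\begin{enumerate}
\item for every $c\in B'$, the image $C_c$ of $\{c\}\times\PP^1$ is a $(-1,-1)$-curve in $X_{q(c)}$;
\item $C_c\cap C_{c'}=\emptyset$ whenever $c\neq c'$ and $q(c)=q(c')$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{prop:multi}
Given a multivalued curve, there are objects $\CH_i^k\in\Db(\CX')$, for $1\leq i\leq n$ and $k\in\Z$, with
\begin{equation}
(\CH_i^k)_c\cong\Phi_{C_c}^k\big((\CE_i)_{q(c)}\big)\qquad\text{for all }c\in B'.
\end{equation}
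For each $k\geq1$, at least one of the $2n$ objects $\CH_i^{\pm k}$ is not single-valued.
\end{proposition}

\begin{proof}
Push the pullbacks of $\CO_{\PP^1}$ and $\CO_{\PP^1}(1)$ forward from $B'\times\PP^1$ to $\CX'$. The resulting sheaves $\mathcal S_0,\mathcal S_1$ are flat over $B'$ and restrict to $\CO_{C_c}$ and $\CO_{C_c}(1)$. Starting from the pullback of $\CE_i$, apply the operations $L_{\mathcal S_j}$ and $R_{\mathcal S_j}$ in the order in which $T_j$ and $T_j^{-1}$ occur in $\Phi^k$. By (\ref{eq:twist}) and (\ref{eq:baseChange}) this produces $\CH_i^k$.

Suppose that all $\CH_i^{\pm k}$ are single-valued. A general $b\in B$ has two distinct preimages $c,c'$, and then
$\Phi_{C_c}^{\pm k}\big((\CE_i)_b\big)\cong\Phi_{C_{c'}}^{\pm k}\big((\CE_i)_b\big)$
for all $i$ and both signs. This contradicts Lemma~\ref{lem:twoCurves}.
\end{proof}

\section{Separating Orbits on Toric Varieties}
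\label{sec:toric}
We now turn the picture of subsection~(\ref{sub:example}) into a family with a multivalued curve.

\subsection{The Ambient Threefold}
\label{sub:ambient}
Consider the following vectors $r_i\in\Z^3$ and integers $\lambda_i$:
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccc}
i&1&2&3&4&5&6&7\\ \hline
r_i&(1,0,0)&(0,1,0)&(0,0,1)&(0,0,-1)&(-1,0,1)&(-2,-1,1)&(-1,-1,0)\\
\lambda_i&0&0&0&6&1&3&4
\end{array}
\]
They define the polytope
$\Delta\coloneqq\{m\in\R^3\mid\langle m,r_i\rangle\geq-\lambda_i\text{ for }i=1,\dots,7\}$.
The next table lists ten points of $\Delta$, each with the indices of all inequalities that are tight at it.
\[
\begin{array}{ccccc}
(0,0,0)&(1,0,0)&(1,1,0)&(0,3,0)&(2,0,1)\\
123&235&356&136&256\\[1ex]
(0,4,1)&(4,0,5)&(0,0,6)&(4,0,6)&(0,4,6)\\
167&267&124&247&147
\end{array}
\]
In each case the three vectors $r_i$ form a basis of $\Z^3$. Every pair of indices contained in one of the triples is contained in exactly two. So all edges starting at these vertices end at vertices in the table, and the list of vertices is complete. Hence the normal fan of $\Delta$ defines a smooth projective toric threefold $Y$, with the ten triples as maximal cones.

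We read off three facts from the fan.
\begin{enumerate}
\item The cones $123$ and $124$ give an open subset $\A^2\times\PP^1\subset Y$, with coordinates $x,y$ on $\A^2$ and $z$ on $\PP^1$. The invariant divisors $D_3$ and $D_4$ of $r_3$ and $r_4$ are disjoint. They meet this subset in $\{z=0\}$ and $\{z=\infty\}$.
\item The fan of $D_3$ has the rays $(1,0)$, $(0,1)$, $(-1,0)$, $(-2,-1)$. Its two maximal cones containing $(1,0)$ give charts with coordinates $(x,y)$ and $(x/y^2,1/y)$. Their union is the total space of $\CO_{\PP^1}(2)$, with base coordinate $y$.
\item The fan of $D_4$ has the rays $(1,0)$, $(0,1)$, $(-1,-1)$. So $D_4=\PP^2$, with affine coordinates $x,y$.
\end{enumerate}

\subsection{Blowing Up Two Curves}
\label{sub:blowup}
\begin{construction}
\label{con:family}
For $s\in B\coloneqq\A^1$ let $Z_1(s)\subset D_3$ and $Z_2(s)\subset D_4$ be the closures of the curves (\ref{eq:curves}). By fact (2), the first is the graph of the section $sy^2$ of $\CO_{\PP^1}(2)$. By fact (3), the second is a line. So we obtain two disjoint closed subvarieties of $Y\times B$, each isomorphic to $\PP^1\times B$ over $B$. Let $\CX$ be the blow-up of $Y\times B$ along both.

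The centres are smooth over $B$. Hence $\CX\to B$ is a family, and $X_s$ is the blow-up of $Y$ along $Z_1(s)$ and $Z_2(s)$. For $s=0$ these are the invariant curves of the cones $13$ and $24$. Therefore
\[
X\coloneqq X_0
\]
is a smooth projective toric threefold. Its fan has the two additional rays $r_8=r_1+r_3$ and $r_9=r_2+r_4$, and its Picard number is six.
\end{construction}

\begin{lemma}
\label{lem:toricCollection}
The family $\CX\to B$ carries a relative collection.
\end{lemma}

\begin{proof}
Choose a full exceptional collection on $Y$ by (a), and take $(\CO,\CO(1))$ on each of the two copies of $\PP^1$. Pull these back to $Y\times B$ and to the two centres. Then apply the functors $f^*$ and $\iota$ of (c), formed on the total spaces, for the two successive blow-ups. The exceptional divisors are smooth over $B$, so these functors commute with restriction to fibres. By (c), the restriction to each $X_s$ is a full exceptional collection.
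\end{proof}

\begin{lemma}
\label{lem:toricCurve}
The family $\CX\to B$ has a multivalued curve such that $0\in B$ has a preimage $c_0\in B'$.
\end{lemma}

\begin{proof}
Put
\[
B'\coloneqq\{(s,y)\in\A^2\mid s^2y^2-y+s=0,\ 1-2s^2y\neq0\},\qquad q(s,y)\coloneqq s .
\]
As a polynomial in $y$ over $\C[s]$, the equation is primitive, and its discriminant $1-4s^3$ is not a square in $\C(s)$. So $B'$ is irreducible. The map $q$ is \'etale and generically of degree two, and $c_0\coloneqq(0,0)$ lies in $B'$.

For $c=(s,y)\in B'$ let $p_c\coloneqq(sy^2,y)$. This is a common point of the plane curves $x=sy^2$ and $y=s(x+1)$. The Jacobian determinant of their equations is $1-2s^2y\neq0$. So their tangent lines $\tau_1,\tau_2$ at $p_c$ satisfy $T_{p_c}\A^2=\tau_1\oplus\tau_2$.

The lines $\{p_c\}\times\PP^1$ define a closed embedding $B'\times\PP^1\hookrightarrow Y\times B'$. The ideals of the two centres restrict to the ideals of the Cartier divisors $B'\times\{0\}$ and $B'\times\{\infty\}$. Hence the embedding lifts to the blow-up $\CX'$, and $C_c$ is the strict transform of $\{p_c\}\times\PP^1$. Distinct points over the same $s$ give disjoint curves.

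The normal bundle of $\{p_c\}\times\PP^1$ in $Y$ is $(\tau_1\oplus\tau_2)\otimes\CO$. That of the strict transform is the subsheaf of sections whose value at $0$ lies in $\tau_1$ and whose value at $\infty$ lies in $\tau_2$. This subsheaf is
\[
\big(\tau_1\otimes\CO(-[\infty])\big)\oplus\big(\tau_2\otimes\CO(-[0])\big)\cong\CO(-1)^2 .\qedhere
\]
\end{proof}

\subsection{Infinitely Many Orbits}
\label{sub:main}
Let $\bE=(E_1,\dots,E_n)$ be the restriction to $X$ of the relative collection of Lemma~\ref{lem:toricCollection}. Let $C\coloneqq C_{c_0}\subset X$; this is the invariant curve of the cone $12$. For $m\geq0$ and $k\in\Z$ we define a sequence on $X\times\PP^m$ by
\begin{equation}
\bG^{(k)}\coloneqq\big(\Phi_C^k\bE\boxtimes\CO,\ \Phi_C^k\bE\boxtimes\CO(1),\ \dots,\ \Phi_C^k\bE\boxtimes\CO(m)\big).
\end{equation}
By (b), it is a full exceptional collection.

\begin{theorem}
\label{thm:toric}
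Let $d\geq3$ and $m=d-3$. On the smooth projective toric variety $X\times\PP^m$ of dimension $d$, the full exceptional collections $\bG^{(k)}$, $k\in\Z$, lie in pairwise distinct orbits. All of them have the same sequence of classes in $K_0(X\times\PP^m)$.
\end{theorem}

\begin{proof}
The last claim follows from Lemma~\ref{lem:Ktrivial}.

Assume that $\bG^{(l)}\sim\bG^{(l+k)}$ for some $l\in\Z$ and $k\geq1$. The autoequivalence $\Phi_C\boxtimes\mathrm{id}$ of $\Db(X\times\PP^m)$ raises the upper index by one and respects $\sim$. Hence
\begin{equation}
\label{eq:bothSigns}
\bG^{(-k)}\sim\bG^{(0)}\sim\bG^{(k)} .
\end{equation}

The collection $\bG^{(0)}$ is the restriction of a relative collection on the family $\CY\coloneqq\CX\times\PP^m\to B$. Let $\CH_i^{\pm k}$ be the objects that Proposition~\ref{prop:multi} attaches to the curve of Lemma~\ref{lem:toricCurve}. The restriction of $\CH_i^{\pm k}\boxtimes\CO\in\Db(\CY')$ to the fibre over $c_0$ is $\Phi_C^{\pm k}E_i\boxtimes\CO$, which is a member of $\bG^{(\pm k)}$. By (\ref{eq:bothSigns}) and Proposition~\ref{prop:single}, all $\CH_i^{\pm k}\boxtimes\CO$ are single-valued. Restricting to a point of $\PP^m$ shows that all $\CH_i^{\pm k}$ are single-valued. This contradicts Proposition~\ref{prop:multi}.
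\end{proof}

\begin{remark}
For $s\to0$ the second root of (\ref{eq:quadratic}) escapes to infinity, but it leaves a trace in the fan of $X$. The invariant curves of the cones $16$, $67$ and $27$ form a chain, with wall relations
\[
r_7+r_8-2r_1-r_6=0,\qquad r_1+r_2+r_7=0,\qquad r_6+r_9-2r_2-2r_7=0 .
\]
Their sum is the wall relation $r_8+r_9-r_1-r_2=0$ of $C$. So this chain is a second representative of the numerical class of $C$, disjoint from $C$.
\end{remark}

\section{Allowing Autoequivalences}
\label{sec:fano}
The collections $\bG^{(k)}$ are permuted by an autoequivalence. To obtain orbits that no autoequivalence relates, we embed the derived category of a threefold into that of a Fano variety and twist only inside the subcategory.

\subsection{A Threefold with Three Curves}
\label{sub:threefold}
Let $W\coloneqq\PP^1\times\PP^2$. A triple $A=(A_0,A_1,A_2)$ of sections of $\CO_W(1,1)$ defines the hypersurface
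\begin{equation}
V_A\coloneqq\{t_0^2A_0+t_0t_1A_1+t_1^2A_2=0\}\subset\PP^1\times W .
\end{equation}
In the coordinates $x_j$ of $\PP^2$, its equation reads $f_0x_0+f_1x_1+f_2x_2=0$ with forms $f_j$ of bidegree $(2,1)$ on $\PP^1\times\PP^1$. The passage from $A$ to $(f_0,f_1,f_2)$ is a linear bijection. Let $B$ be the set of triples such that
\begin{enumerate}
\item the $f_j$ have no common zero, and
\item the divisors $A_i=0$ meet transversally, hence in $(1,1)^3=3$ points.
\end{enumerate}
By Bertini's theorem, $B$ is open and dense.

By (1), each $V_A$ is the projectivization of a rank two bundle on $\PP^1\times\PP^1$. So the $V_A$ form a family $\mathcal V\to B$. By (b), the eight line bundles $\CO(a_1,a_2,a_3)$ with $a_i\in\{0,1\}$, suitably ordered, are a relative collection. We denote its restriction to $V_A$ by $\bE_A$.

\begin{lemma}
\label{lem:fanoCurve}
The curves $\PP^1\times\{p\}\subset V_A$ with $A(p)=0$ form a multivalued curve in $\mathcal V$.
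\end{lemma}

\begin{proof}
The set $B'\coloneqq\{(A,p)\in B\times W\mid A(p)=0\}$ is open in a vector bundle over $W$. So it is smooth and irreducible. Every $A\in B$ has three preimages, and the three curves are disjoint. By (2), the differentials $dA_i$ form a basis of the cotangent space of $W$ at $p$. The normal bundle of $\PP^1\times\{p\}$ in $V_A$ is therefore the kernel of
$(t_0^2,t_0t_1,t_1^2)\colon\CO^3\to\CO(2)$,
which is $\CO(-1)^2$.
\end{proof}

\subsection{The Fano Fivefold}
\label{sub:fivefold}
Embed the first factor $\PP^1$ as the conic $Q\subset\PP^2$ given by $(w_0:w_1:w_2)=(t_0^2:t_0t_1:t_1^2)$. Inside
\[
P\coloneqq\PP^2\times\PP^1\times\PP^2,
\]
the threefold $V_A$ is then the complete intersection of $Q\times W$ and $\{\sum_iw_iA_i=0\}$. These divisors have degrees $(2,0,0)$ and $(1,1,1)$.

Let $f\colon Y_A\to P$ be the blow-up of $V_A$, with exceptional divisor $D$. Denote the pullbacks of the three hyperplane classes by $h_1,h_2,h_3$. Together with
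\[
h_4\coloneqq2h_1+h_2+h_3-D
\]
they form a basis of $\Pic Y_A$.

\begin{lemma}
\label{lem:fano}
The fivefold $Y_A$ is Fano. Each of its automorphisms is induced by an automorphism of $P$ that acts on the three factors separately and preserves $V_A$.
\end{lemma}

\begin{proof}
The ideal sheaf of $V_A$ becomes globally generated after twisting by $\CO_P(2,1,1)$. So $h_4$ is base point free, and its sections together with $f$ embed $Y_A$ into some $P\times\PP^N$. Consequently
\begin{equation}
\label{eq:anticanonical}
-K_{Y_A}=3h_1+2h_2+3h_3-D=h_1+h_2+2h_3+h_4
\end{equation}
is ample.

Next we exhibit curves $\ell_1,\dots,\ell_4$ with $h_i\cdot\ell_j=\delta_{ij}$. For general $p\in W$, the line $\{\sum_iw_iA_i(p)=0\}\times\{p\}$ meets $V_A$ in a scheme of length two; let $\ell_1$ be its strict transform. Over a point of $Q$, a general line in the direction of the second or the third factor meets $V_A$ in a scheme of length one; this gives $\ell_2$ and $\ell_3$. Finally, $\ell_4$ is a fibre of $D\to V_A$.

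As the $h_i$ are nef, it follows that they are the primitive generators of the nef cone. So an automorphism permutes them. It fixes $h_3$ by (\ref{eq:anticanonical}). It fixes the others, too, because the spaces of sections of $h_1$, $h_2$, $h_4$ have dimensions $3$, $2$ and at least $6$. The complete linear systems of $h_1,h_2,h_3$ define $f$, so the automorphism descends to the three factors of $P$. It preserves the locus $V_A$ over which $f$ is not an isomorphism.
\end{proof}

\begin{theorem}
\label{theorem:placeholder}
\label{thm:fano}
Let $A\in B$. The Fano fivefold $Y_A$ has two full exceptional collections that cannot be transformed into each other by mutations, shifts and autoequivalences of $\Db(Y_A)$.
\end{theorem}

\begin{proof}
By (b), $P$ has a full exceptional collection $\mathbf F$ of line bundles. Fix a preimage $c_0\in B'$ of $A$ and put $C\coloneqq C_{c_0}$. By (c),
\[
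\bG^{(k)}\coloneqq\big(\iota\,\Phi_C^k\bE_A,\ f^*\mathbf F\big),\qquad k\in\{0,\pm1\},
\]
are full exceptional collections on $Y_A$. Assume that both $\bG^{(1)}$ and $\bG^{(-1)}$ arise from $\bG^{(0)}$ by the allowed operations.

By Lemma~\ref{lem:fano}, every automorphism of $Y_A$ fixes each member of $\bG^{(0)}$ up to isomorphism. Since autoequivalences commute with mutations, (d) yields line bundles $L_+$ and $L_-$ with
\[
\bG^{(\pm1)}\sim\bG^{(0)}\otimes L_\pm .
\]

The $Y_A$ are the fibres of the blow-up $\CY\to B$ of $P\times B$ along $\mathcal V$. As in Lemma~\ref{lem:toricCollection}, the functors $\iota$ and $f^*$ exist on the total spaces, over $B$ as well as over $B'$, and commute with restriction to fibres. The classes $h_1,\dots,h_4$ extend to $\CY$, too. So both $\bG^{(0)}\otimes L_\pm$ are restrictions of relative collections.

Let $\CH_i^{\pm1}\in\Db(\mathcal V')$ be the objects that Proposition~\ref{prop:multi} attaches to the curve of Lemma~\ref{lem:fanoCurve}. The restriction of $\iota\,\CH_i^{\pm1}$ to the fibre over $c_0$ is a member of $\bG^{(\pm1)}$. By Proposition~\ref{prop:single}, all $\iota\,\CH_i^{\pm1}$ are single-valued. Since $\iota$ is fully faithful on each fibre, all $\CH_i^{\pm1}$ are single-valued. This contradicts Proposition~\ref{prop:multi}.
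\end{proof}

\end{document}
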